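\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nn}[theorem]{Notation}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mi}{\mathbb{M}}
\newcommand{\Amb}{\mathcal{M}}
\newcommand{\Ampl}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cvar}{cvar}
\DeclareMathOperator{\alt}{alt}
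\DeclareMathOperator{\Span}{span}

\title{The loop ABJM amplituhedron and its BCFW tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that BCFW cells tile the ABJM amplituhedron, for every number of particles and every number of loops. This was previously known at tree level. The cells are built from factorizations and forward limits. For one choice of recursion they are indexed by triangulations of a polygon with labeled inner vertices, which gives a product formula for their number.
\end{abstract}
\maketitle

The amplituhedron of Arkani-Hamed and Trnka \cite{AHT} came with the conjecture that the terms of the BCFW recursion are the pieces of a tiling. For planar $\mathcal N=4$ SYM this is now a theorem. It was proven at tree level in \cite{ELT}, at one loop in \cite{Tes}, and at all loops in \cite{Gal2}.

The three dimensional ABJM theory also has an amplituhedron, in which the Grassmannian is replaced by the orthogonal Grassmannian. It was defined at tree level in \cite{HKWZ,HKZ} and at loop level in \cite{HKLZ,HHK,LS}. The ABJM recursion is due to \cite{GHKLL} at tree level, and a loop version was proposed by Huang and Wen \cite{HW}. The tree level tiling conjecture was proven in \cite{OPT}, see also \cite{Gal1}. As far as we know, the loop level question has been open even at one loop. It does not follow from \cite{Gal2}: a tiling is a statement about generic points, and three dimensional kinematics is not generic in four dimensions.

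We settle it for all multiplicities $2k$ and all loop orders $L$. The paper contains:
\begin{itemize}[leftmargin=*]
\item A definition of loop BCFW cells for ABJM, with an explicit combinatorial condition that selects the nonsingular terms of a forward limit (Section \ref{sec:cells}).
\item A proof that each cell is nonnegative and nonempty for all values of its $2k-3+3L$ coordinates (Section \ref{sec:pos}).
\item A proof that the amplituhedron map is injective on each cell, with an explicit inverse (Section \ref{sec:inj}).
\item A proof that the cells tile the $L$-loop amplituhedron, both in kinematic space and for fixed external data (Theorems \ref{thm:ambient} and \ref{thm:main}).
\item A distinguished tiling indexed by triangulations, with exactly
\[\frac{2^{L+1}\,(2k-3)!\,(2k+3L-4)!}{((k-2)!)^2\,(2k+2L-2)!}\]
tiles (Corollary \ref{cor:count}).
\end{itemize}

The starting point is the idea of \cite{Tes}: treat the forward limit as one more positivity preserving step of the recursion, discard the inputs on which it degenerates, and recover the coordinates of a cell one step at a time. We carry it out in the geometric language of \cite{Gal1,Gal2}, where a BCFW shift moves a vertex of a null polygon until it meets a light cone. The resulting surfaces are Chelkak's s-embeddings \cite{Che}, whose linear theory is tied to the orthogonal Grassmannian by \cite{GP}. The main difficulty is that a forward limit produces a degenerate polygon, on which later shifts may be singular. We isolate a class of shifts which is never singular and is always available. The proofs use nothing from the works above. We do not study canonical forms.

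\setcounter{tocdepth}{1}
\tableofcontents

\section{Background: Null configurations, the orthogonal Grassmannian, and the ABJM amplituhedron}\label{sec:back}
This section defines the domain and the target of the amplituhedron map. Throughout, $k\ge2$ and $L\ge0$.

\subsection{Null configurations}
\begin{nn}
Let $\Mi=\C\times\R$. For $p=(z,t)$ write $p^2=|z|^2-t^2$ and $\pr(p)=z$. Two distinct points $p,q$ are \emph{spacelike}, \emph{null} or \emph{timelike} separated if $(p-q)^2$ is positive, zero or negative. We write $p\prec q$ if they are null separated and $q$ has the larger time coordinate. For $\kappa,\mu\in\C$ put
\[[\kappa]=(\kappa^2,|\kappa|^2)\in\Mi,\qquad \lr{\kappa\,\mu}=\operatorname{Im}(\bar\kappa\mu).\]
If $p\prec q$ then $q-p=[\kappa]$ for some $\kappa\neq0$, unique up to sign. We have
\begin{equation}\label{eq:bracket}
[\kappa]\cdot[\mu]=-2\lr{\kappa\,\mu}^2,\qquad ([\kappa]-[\mu])^2=4\lr{\kappa\,\mu}^2 .
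\end{equation}
\end{nn}

\begin{obs}\label{obs:basic}
\begin{enumerate}[leftmargin=*]
\item If $p\prec q\prec r$ then $p,r$ are timelike separated, unless $p,q,r$ lie on a null line.
\item The function $p\mapsto(p-q)^2$ is affine along every null line.
\item Three pairwise nonparallel null vectors are linearly independent.
\end{enumerate}
\end{obs}

\begin{definition}
A finite set $P\subset\Mi$ is \emph{admissible} if no two of its points are timelike separated and no three lie on a null line. Its \emph{null graph} $N(P)$ joins the null separated pairs by segments.
\end{definition}
By Observation \ref{obs:basic}(1), a non isolated vertex of $N(P)$ has either all its neighbors in its past, or all in its future. We call it \emph{upper} or \emph{lower} accordingly. So $N(P)$ is bipartite.

\begin{lemma}\label{lem:planar}
Let $I,J$ be null segments or points, no two of whose endpoints are timelike separated. Then no point of $I$ is timelike separated from a point of $J$. If $\pr(I)$ meets $\pr(J)$ then $I$ meets $J$, and either they lie on one null line or their only common point is an endpoint of both. In particular, if $P$ is admissible then $\pr$ embeds $N(P)$ in the plane.
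\end{lemma}
\begin{proof}
The function $(p-q)^2$ on $I\times J$ is affine in each variable and nonnegative at the corners, hence nonnegative. Two points with the same projection which are not timelike separated are equal. Suppose that $m\in I\cap J$ is interior to $I=[p,p']$, where $p\prec p'$. An endpoint $q\neq m$ of $J$ satisfies $q\prec m\prec p'$ or $p\prec m\prec q$, so it lies on the line of $I$. The same holds with $I,J$ exchanged.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $X$ map the vertices of a simple planar bipartite graph to $\Mi$, so that the edges are null and the edges at each vertex are pairwise nonparallel. Then the functions $(X(u)-X(v))^2$, for the edges $uv$, have independent differentials at $X$. In particular, the admissible $n$-tuples with a given null graph with $E$ edges form a manifold of dimension $3n-E$, if there are any.
\end{lemma}
\begin{proof}
The edges appearing in a nontrivial linear relation form a simple planar bipartite graph. It has a vertex of degree $1$, $2$ or $3$, where the relation contradicts Observation \ref{obs:basic}(3).
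\end{proof}

\subsection{The loopy orthogonal Grassmannian}
A subspace of $\R^{2k}$ is \emph{nonnegative} (\emph{positive}) if it has a basis with nonnegative (positive) maximal minors. Let $\alt$ be the map which changes the sign of the odd coordinates. Let $\var(f)$ be the number of sign changes of $f$ after deleting zeros. We extend vectors by $f_{i+2k}=(-1)^{k-1}f_i$, and write $\cvar(f)$ for the number of sign changes in one period. Thus $\var\le\cvar\le\var+1$. We use the following classical facts, see \cite{Karp}.

\begin{theorem}[Gantmakher--Krein]\label{thm:GK}
An $r$ dimensional subspace $V$ is nonnegative if and only if $\var(f)\le r-1$ for all $f\in V$. If $V$ is positive then $\alt(V^\perp)$ is positive, and $\var(h)\ge r$ for all nonzero $h\in V^\perp$.
\end{theorem}

\begin{definition}
Let $\eta(f,g)=\sum_i(-1)^if_ig_i$. The \emph{nonnegative orthogonal Grassmannian} $\OG_k^{\ge}$ is the compact space of nonnegative $k$-planes $C\subset\R^{2k}$ on which $\eta$ vanishes. For such a plane $C^\perp=\alt(C)$. A \emph{loopy space} is a tuple $(C;q_1,\dots,q_L)$, where $C\in\OG_k^\ge$ and the $q_a$ are quadratic forms on $C$.
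\end{definition}
For $\lambda=f+ig\in\C^{2k}$ write $\Span\lambda=\Span(f,g)\subset\R^{2k}$. If $\Span\lambda\subset C$ and $q$ is a quadratic form on $C$, put
\[q[\lambda]=\big(q(f)-q(g)+2i\,q(f,g),\ q(f)+q(g)\big)\in\Mi .\]
For $q(f)=f_j^2$ this is $[\lambda_j]$.

\subsection{The loop amplituhedron}
\begin{definition}
We call $\lambda\in\C^{2k}$ \emph{positive} if $\lr{\lambda_i\lambda_{i+1}}>0$ for all $i$, and the angles $\theta_i\in(0,\pi)$ from $\lambda_i$ to $\lambda_{i+1}$ satisfy $\theta_1+\dots+\theta_{2k}=(k-1)\pi$. We call it \emph{conserved} if $\sum_i(-1)^i[\lambda_i]=0$. In this case the points
\[x_i=\sum_{j\le i}(-1)^j[\lambda_j],\qquad i\in\mathbb Z/2k,\]
form a null polygon with $x_{2k}=0$. A positive conserved $\lambda$ is \emph{Mandelstam positive} if $x_i,x_j$ are spacelike separated whenever $i\ne j$ are not consecutive.
\end{definition}
If $\lambda$ is positive, each nonzero $f\in\Span\lambda$ has $\cvar(f)=k-1$ and has no two consecutive zeros. The polygon determines a positive $\lambda$ up to a global sign. If $\lambda$ is Mandelstam positive, the polygon projects to a simple polygon, by Lemma \ref{lem:planar}. Its even vertices are upper and its odd vertices are lower. Since the angles $2\theta_i$ add up to $(2k-2)\pi$, they are the interior angles, and the vertices are labeled clockwise.

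We work with the description of the amplituhedron by configurations of dual points, in the positive branch, following {\L}ukowski and Stalknecht \cite{LS}. See \cite{HKLZ,HHK} for the formulation with momentum twistors.

\begin{definition}\label{def:ambient}
The \emph{ambient $L$-loop ABJM amplituhedron} $\Amb_{k,L}$ is the set of $(\lambda;y_1,\dots,y_L)$, with $y_a\in\Mi$, such that
\begin{enumerate}[leftmargin=*]
\item $\lambda$ is Mandelstam positive;
\item every $y_a$ is spacelike separated from all the $x_i$ and from all the other $y_b$;
\item every $\pr(y_a)$ lies inside the projected polygon.
\end{enumerate}
\end{definition}
By Lemma \ref{lem:indep} this is a manifold of dimension $4k-3+3L$. The group $\GL_2^+$ acts on $\C=\R^2$, hence on $\Mi$ by $g[\kappa]=[g\kappa]$. It is connected and rescales $p^2$ by positive factors, so it preserves $\Amb_{k,L}$.

\begin{definition}\label{def:ampl}
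Let $\Lambda$ be a $2k\times(k+2)$ matrix with positive maximal minors, $W$ its column span, and $U=\alt(W)$. The \emph{$L$-loop ABJM amplituhedron} is
\[\Ampl_{k,L}(\Lambda)=\{(\lambda;y)\in\Amb_{k,L}:\ \Span\lambda\subset U\}/\GL_2^+ .\]
The \emph{amplituhedron map} sends a loopy space $(C;q_1,\dots,q_L)$ to the class of $(\lambda;q_1[\lambda],\dots,q_L[\lambda])$, where $\Span\lambda=C\cap U$.
\end{definition}
At tree level this is the usual map $C\mapsto C\Lambda$, since $C\Lambda$ carries the same information as $C^\perp\cap W=\alt(C\cap U)$. We need the map only for \emph{nondegenerate} $C$, meaning that for every $i$ the coordinates $f_i,f_{i+1}$ are linearly independent on $C$.

\begin{lemma}\label{lem:slice}
If $C\in\OG_k^\ge$ is nondegenerate then $C\cap U$ is two dimensional, and is spanned by a positive conserved $\lambda$, unique up to $\GL_2^+$.
\end{lemma}
\begin{proof}
Write $U=\hat C^\perp$, where $\hat C$ is positive of dimension $k-2$. Represent $C$ and $\hat C$ by matrices with nonnegative maximal minors, and put $A=C\hat C^T$. Denoting columns by subscripts, the Cauchy--Binet formula gives
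\[\det[A\,|\,C_i\,|\,C_{i+1}]=\sum_{|J|=k-2}\det(\hat C_J)\det[C_J\,|\,C_i\,|\,C_{i+1}].\]
All terms are nonnegative, also for $i=2k$ by our sign convention, and one is positive by nondegeneracy. So $A$ has rank $k-2$ and $C\cap U$ is a plane, whose Pl\"ucker coordinates are the numbers $\det[A\,|\,C_i\,|\,C_j]$. It therefore has a basis $\lambda$ with all $\lr{\lambda_i\lambda_{i+1}}>0$. The angles add up to $m\pi$ with $m\equiv k-1 \pmod 2$, and $\cvar(f)=m$ for nonzero $f\in C\cap U$. Theorem \ref{thm:GK} gives $k-2\le\var(f)\le k-1$, so $m=k-1$. Conservation is the vanishing of $\eta$ on $\Span\lambda$.
\end{proof}

\begin{definition}\label{def:Mnonneg}
$\Lambda$ is \emph{Mandelstam nonnegative} if $(x_i-x_j)^2\ge0$ for all $i,j$ and all $\lambda$ arising in Lemma \ref{lem:slice}.
\end{definition}
An assumption of this kind is already made at tree level. See \cite{Gal1,OPT} for matrices which satisfy it.

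\begin{lemma}\label{lem:transverse}
The positive conserved $\lambda$ with $\Span\lambda\subset U$ form a manifold $\mathcal K$ of dimension $2k+1$. If, at a point of $\mathcal K$, two nonconsecutive vertices $x_i,x_j$ are null separated, then $(x_i-x_j)^2$ has a nonzero differential on $\mathcal K$ at this point.
\end{lemma}
\begin{proof}
Let $f,g$ be the two components of $\lambda$ in some real coordinates on $\C$. Conservation reads $\eta(f,f)=\eta(f,g)=\eta(g,g)=0$. For the second claim let $i<j$, write $x_j-x_i=\pm[\kappa]$, and choose the coordinates so that $f_l=\lr{\kappa\,\lambda_l}$. Let $\chi$ be the indicator of $\{i+1,\dots,j\}$. By \eqref{eq:bracket}, the differential of $(x_i-x_j)^2$ is a nonzero multiple of $\eta(\chi f,\delta f)$.

A linear relation between the four differentials says that
\[\eta\big((\alpha+\epsilon\chi)f+\beta g,\ \delta f\big)+\eta\big(\beta f+\gamma g,\ \delta g\big)=0\qquad\text{for all }\delta f,\delta g\in U.\]
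That is, $(\alpha+\epsilon\chi)f+\beta g$ and $\beta f+\gamma g$ lie in $W^\perp$, whose nonzero vectors have at least $k+2$ sign changes. The second vector has at most $k-1$ sign changes, so $\beta=\gamma=0$. The first then has at most $k+1$, so it vanishes. Both the support of $\chi$ and its complement contain two consecutive indices, hence $\alpha=\epsilon=0$. The first claim is the same argument with $\epsilon=0$.
\end{proof}
Thus $\Ampl_{k,L}(\Lambda)$ is a manifold of dimension $2k-3+3L$.

\section{The BCFW cells}\label{sec:cells}
We first describe the recursion combinatorially, and then attach a family of loopy spaces to each of its terms.

\subsection{The ingredients of the recursion}
\begin{definition}
A \emph{state} is a simple bipartite plane graph in a disk, with vertices colored upper and lower. The disk is bounded by a clockwise cycle $x_1,\dots,x_{2k}$, whose even vertices are upper. There are $L$ labeled \emph{loop vertices} $y_1,\dots,y_L$, some of which may be isolated. An isolated vertex has no color, and we only record the face containing it. The rest of the graph is connected. In the \emph{initial state} there is only the boundary cycle and $L$ isolated vertices.

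A face is \emph{finished} if it is bounded by a $4$-cycle and contains no isolated vertex. A corner $(a,x,b)$ at a vertex $x$ of an unfinished face $F$ is \emph{legal} if no vertex of degree one on $F$ has the color of $x$. In particular $a\ne b$.
\end{definition}

\begin{definition}\label{def:step}
A \emph{BCFW step} at a legal corner $(a,x,b)$ of $F$ inserts a vertex $\hat x$ of the color of $x$, and joins it to $a$ and $b$ so that $a\,x\,b\,\hat x$ bounds a finished face in that corner. It then joins $\hat x$, inside the rest of $F$, to a third vertex $u$ in one of two ways.
\begin{itemize}[leftmargin=*]
\item (Factorization) $u\notin\{a,b\}$ is a vertex on $F$ of the color opposite to $x$. We choose a corner at $u$, and distribute the isolated vertices of $F$ between the two new faces.
\item (Forward limit) $u$ is an isolated vertex in $F$. It receives the color opposite to $x$.
\end{itemize}
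\end{definition}
By induction, in every state obtained from the initial one by such steps, the vertices of degree one on any given face have the same color. Hence \emph{every unfinished face has a legal corner}.

\begin{definition}
A \emph{rule} $\rho$ chooses a legal corner in every state which is reached by the recursion and has an unfinished face. Starting from the initial state, we perform all possible steps at the chosen corners. A resulting state in which all faces are finished is a \emph{BCFW diagram}. The set of BCFW diagrams is denoted $\D_{k,L}(\rho)$.
\end{definition}
At $L=0$ every corner of an unfinished face is legal, so all tree level recursions are included.

\begin{lemma}\label{lem:steps}
The recursion has at most $k-2+2L$ steps. A BCFW diagram is obtained from a unique sequence of steps. This sequence has length $k-2+2L$, and the diagram has $2k-3+3L$ inner faces.
\end{lemma}
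\begin{proof}
After $t$ steps there are $E=2k+3t$ edges and $n\le 2k+L+t$ non isolated vertices. Inner faces have length at least $4$, so Euler's formula gives $E\le 2n-2-k$, that is $t\le k-2+2L$. For a diagram both inequalities are equalities, and the number of faces follows. The diagram determines each step in turn, since $\hat x$ is the fourth vertex of its face at the chosen corner.
\end{proof}

\begin{rmk}
The dual of a BCFW diagram is an on-shell diagram with quartic vertices, as in \cite{HW}, and the face $a\,x\,b\,\hat x$ is the BCFW bridge. After a forward limit, $F$ is a polygon with two more sides and one loop less, and two consecutive sides are the same edge. Continuing the recursion in $F$ amounts to gluing two adjacent legs of a diagram with $2k+2$ legs. Some terms of the larger diagram acquire a double edge when glued. These are the terms with $u\in\{a,b\}$, and discarding them is the analogue of the restriction on the inputs of the forward limit in \cite{Tes}.
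\end{rmk}

\begin{ex}
Let $k=2$, $L=1$. A step at $x_2$ must be a forward limit. It leaves the hexagon $x_1,\hat x,y_1,\hat x,x_3,x_4$, where $y_1$ is lower of degree one. A step at $x_4$ must now join the new vertex to $y_1$, and gives a diagram with four faces. The corner at $x_1$ is not legal, and indeed no step is possible there, because the only upper vertices of the hexagon are the two neighbors of $x_1$.
\end{ex}

\subsection{Triangulations}
An \emph{upper rule} is a rule which always chooses a corner at an upper vertex. Under such a rule vertices of degree one are lower, so all these corners are legal.

By a \emph{triangulation} we mean a plane graph bounded by the cycle $x_1,x_3,\dots,x_{2k-1}$, with inner vertices $y_1,\dots,y_L$, all of whose inner faces are triangles. Multiple edges are allowed and self-loops are not. For $(k,L)=(2,0)$ we take a single edge. Given a triangulation $\Delta$, put an upper vertex in each triangle and join it to the three corners. Put $x_{2j}$ outside the edge $x_{2j-1}x_{2j+1}$ and join it to the two ends. Erase the edges of $\Delta$, and call the result $G(\Delta)$.

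\begin{prop}\label{prop:triang}
For every upper rule $\rho$, the map $\Delta\mapsto G(\Delta)$ is a bijection from triangulations to $\D_{k,L}(\rho)$.
\end{prop}
\begin{proof}
In a diagram of $\rho$ the inserted vertices are upper of degree three, the upper boundary vertices have degree two, and the loop vertices are lower. The diagonals joining the lower vertices of each face form the unique $\Delta$ which gives this diagram.

Conversely, fix $\Delta$. Suppose that we have reached a state obtained from $G(\Delta)$ by deleting some inner upper vertices, and that $\rho$ chooses the corner $(a,x,b)$. The fourth vertex of the face of $G(\Delta)$ at this corner is one of the deleted vertices, since otherwise the face of the state would be finished. Its three neighbors are distinct, so restoring it is a BCFW step. The process ends after $k-2+2L$ steps, which is the number of triangles of $\Delta$.
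\end{proof}

\subsection{BCFW coordinates}\label{subsec:coords}
A \emph{network} is a state all of whose faces are finished, where we forget the loop labels. Its faces are called \emph{quads}. If it has $Q$ quads, $n$ inner vertices and $E$ edges, then
\begin{equation}\label{eq:euler}
E=2Q+k,\qquad Q=n+k-1 .
\end{equation}
Let $e_i$ be the boundary edge $x_{i-1}x_i$. We write a corner of a quad as $c=(e,e')$, where $e'$ follows $e$ counterclockwise around their common vertex.

The corners are the edges of a connected plane graph, whose vertices are the edges of the network, and whose bounded faces correspond to the quads and the inner vertices. So there are signs $\sigma_c=\pm1$ with product $-1$ around every quad and every inner vertex. They are unique up to flipping the signs of all the corners that contain a given edge. By \eqref{eq:euler}, we may arrange that the product of the signs at $x_i$ is $1$ for $i<2k$, and is $(-1)^{k-1}$ for $i=2k$. We fix such signs.

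For each quad $\square$ fix a clockwise listing $g_1,\dots,g_4,g_5=g_1$ of its edges. For a function $f$ on the edges put
\[f^\square_j=\sigma_{(g_1,g_2)}\cdots\sigma_{(g_{j-1},g_j)}f(g_j),\qquad\text{so that } f^\square_5=-f^\square_1 .\]

\begin{definition}
\emph{BCFW coordinates} on a network $G$ are angles $\phi_\square\in(0,\pi/2)$, one for each quad. Let $\F_G(\phi)$ be the space of real functions $f$ on the edges which satisfy, in every quad,
\begin{equation}\label{eq:prop}
f_2^\square=\cos\phi_\square\, f^\square_1+\sin\phi_\square\, f^\square_3,\qquad f^\square_4=-\sin\phi_\square\, f^\square_1+\cos\phi_\square\, f^\square_3 .
\end{equation}
Write $\partial f=(f(e_1),\dots,f(e_{2k}))$ and $C_G(\phi)=\partial\F_G(\phi)$. The \emph{height} $H_f$ is the function on the vertices with $H_f(x_{2k})=0$ and $H_f(v)-H_f(u)=f(uv)^2$ for every edge with $u$ lower and $v$ upper. It exists because \eqref{eq:prop} is a rotation.
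\end{definition}
Equation \eqref{eq:prop} is the propagation equation of the Ising model, see \cite{Che}. It says that $f_1^\square,\dots,f^\square_5$ are the values of a linear functional on the unit vectors at angles $0,\phi_\square,\pi/2,\pi/2+\phi_\square,\pi$. Consequently, either $f$ vanishes on the quad, or it vanishes on at most one of its edges and changes sign exactly once in a period. Starting the listing at $g_2$ replaces $\phi_\square$ by $\pi/2-\phi_\square$.

The next proposition is proven in Section \ref{subsec:nonneg}.
\begin{prop}\label{prop:cell}
For every network $G$ and every $\phi$, the map $\partial$ is injective on $\F_G(\phi)$, and $C_G(\phi)$ is a nondegenerate point of $\OG_k^\ge$. Moreover, $|H_f(v)|\le\sum_i f(e_i)^2$ for all $f\in\F_G(\phi)$ and all $v$.
\end{prop}
In particular $\F_G(\phi)$ has constant dimension, so it depends smoothly on $\phi$.

\begin{definition}
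The \emph{BCFW cell} of a BCFW diagram $G$ is the family of loopy spaces
\[\big(C_G(\phi);q_1,\dots,q_L\big),\qquad q_a(\partial f)=H_f(y_a),\qquad \phi\in S_G:=(0,\pi/2)^{2k-3+3L}.\]
The \emph{ambient cell} $\tilde S_G$ is the set of pairs $(\phi,\lambda)$ with $\lambda$ Mandelstam positive and $\Span\lambda\subset C_G(\phi)$. It is an open subset of a vector bundle of rank $2k$ over $S_G$. We put
\[\Phi_G(\phi,\lambda)=(\lambda;q_1[\lambda],\dots,q_L[\lambda]).\]
\end{definition}

\section{Positivity of the cells}\label{sec:pos}
We now show that the cells are nonnegative, and that $\Phi_G$ takes values in the amplituhedron. The arguments apply to all networks. They adapt arguments known for s-embeddings and t-embeddings \cite{Che,KLRR,Gal1}, and we give them in the form that we need.

\subsection{Nonnegativity}\label{subsec:nonneg}
\begin{lemma}\label{lem:max}
For $f\in\F_G(\phi)$, the maximum and the minimum of $H_f$ are attained on the boundary.
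\end{lemma}
\begin{proof}
By symmetry we treat the maximum. It suffices to show that if an inner vertex $v$ is a maximum, then so are its neighbors. This is clear if $v$ is lower, or if $f$ vanishes on all the edges at $v$. Suppose that $v$ is upper and $f$ is nonzero on one of its edges. The product of the signs around $v$ is $-1$, so some corner $c=(e,e')$ at $v$ has $\sigma_cf(e)f(e')\le0$ with $f(e),f(e')$ not both zero. List the edges of its quad starting at $e$. Then
\[|f^\square_3|=\frac{|f^\square_2-\cos\phi_\square\, f^\square_1|}{\sin\phi_\square}>|f^\square_2| .\]
So the vertex opposite to $v$ in this quad is higher than $v$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
Every $f\in\F_G(\phi)$ satisfies $\cvar(\partial f)\le k-1$. If equality holds, then $f$ does not vanish on any quad.
\end{lemma}
\begin{proof}
Give the corner $c=(e,e')$ weight $1$ if $\sigma_cf(e)f(e')<0$, weight $1/2$ if exactly one of $f(e),f(e')$ is zero, and weight $0$ otherwise. Let $Z$ be the set of quads on which $f$ vanishes. Every other quad has weight exactly $1$, so the total weight is $Q-|Z|$.

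Let $d$ be the number of inner vertices on all of whose edges $f$ vanishes. Each of the other $n-d$ inner vertices has weight at least $1$. The corners at the boundary vertices form a closed walk through $e_1,\dots,e_{2k}$, so their weight is at least $\cvar(\partial f)$. By \eqref{eq:euler},
\[\cvar(\partial f)\le k-1-(|Z|-d).\]
All the quads at one of the $d$ vertices belong to $Z$. So $d=0$ if $Z$ is empty, and it remains to show that $d<|Z|$ otherwise.

Glue the quads of $Z$ along their common edges, to obtain a compact surface with boundary. A component with $z$ quads, $\ell$ boundary edges and Euler characteristic $\chi\le1$ has $z+\chi-\ell/2$ inner vertices. A boundary circle is a closed walk without repeated edges in a simple bipartite graph, so $\ell\ge4$. The component thus has at most $z-1$ inner vertices, as needed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
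The bound on $H_f$ follows from Lemma \ref{lem:max}. It shows that $\partial f=0$ implies $H_f=0$, hence $f=0$. There are $2Q$ equations in $2Q+k$ unknowns, so $C=C_G(\phi)$ has dimension at least $k$. Following $H_f$ around the boundary gives $\eta(\partial f,\partial f)=0$, so the dimension is exactly $k$. Lemma \ref{lem:count} and Theorem \ref{thm:GK} show that $C$ is nonnegative.

Suppose that the coordinates $i,i+1$ are dependent on $C$. Then $C=\alt(C^\perp)$ contains a nonzero $\partial f$ supported on $e_i,e_{i+1}$. So $H_f$ has the same value $h$ at all boundary vertices except $x_i$, and $H_f(x_i)\ne h$. By symmetry assume that $x_i$ is upper. Then $h=\min H_f$, by Lemma \ref{lem:max}. If an upper vertex has height $h$ then $f$ vanishes on its edges, hence on its quads, and the opposite vertices of these quads also have height $h$. Starting at $x_{i+2}$ and passing through the quads at $x_{i+1}$, we get $H_f(x_i)=h$, a contradiction.
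\end{proof}

\subsection{Realizations}
\begin{definition}
A \emph{realization} of a network $G$ is a map $X$ from its vertices to $\Mi$, with $X(x_{2k})=0$, such that
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item $X(u)\prec X(v)$ for every edge with $u$ lower and $v$ upper;
\item opposite vertices of each quad are spacelike separated, and the projected quadrilateral, which is simple by Lemma \ref{lem:planar}, has the same orientation as in $G$;
\item the angles of these quadrilaterals add up to $2\pi$ at each inner vertex, and to less than $2\pi$ at each boundary vertex.
\end{enumerate}
\end{definition}
Suppose that $\Span\lambda\subset C_G(\phi)$. By Proposition \ref{prop:cell}, $\lambda$ extends uniquely to a complex function on the edges which satisfies \eqref{eq:prop}, and which we also denote by $\lambda$. Define $X_{\phi,\lambda}$ by $X(x_{2k})=0$ and $X(v)-X(u)=[\lambda(uv)]$ for $u$ lower and $v$ upper. It sends the boundary to the polygon of $\lambda$, and in a BCFW diagram it sends $y_a$ to $q_a[\lambda]$.

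\begin{prop}\label{prop:real}
The map $(\phi,\pm\lambda)\mapsto X_{\phi,\lambda}$ is a bijection from the pairs with $\lambda$ positive and $\Span\lambda\subset C_G(\phi)$ to the realizations of $G$. It is smooth in both directions.
\end{prop}
\begin{proof}
Let $\lambda$ be positive. By Lemma \ref{lem:count}, no nonzero element of $\Span\lambda$ vanishes on a quad. So $\lambda_1^\square,\lambda^\square_3$ are independent over $\R$, and $\lambda^\square_1,\dots,\lambda^\square_5$ turn monotonically through a total angle $\pi$. Let $\epsilon_\square=1$ if they turn counterclockwise, and $-1$ otherwise. For $c=(e,e')$ let $\vartheta_c\in(0,\pi)$ be the unsigned angle between $\lambda(e)$ and $\sigma_c\lambda(e')$.

The sum of $\epsilon_\square\vartheta_c$ at an inner vertex is $\pi$ modulo $2\pi$. So the sum of the $\vartheta_c$ there is at least $\pi$, with equality only if the signs $\epsilon_\square$ at this vertex agree. Similarly, the sum of the $\vartheta_c$ at $x_i$ is at least $\theta_i$, with equality only if all the signs there are $1$. Adding up,
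\[Q\pi=\sum_c\vartheta_c\ \ge\ n\pi+(k-1)\pi=Q\pi .\]
Thus all the inequalities are equalities, and by connectedness every $\epsilon_\square$ is $1$. Opposite vertices of a quad are spacelike separated by \eqref{eq:bracket}. The counterclockwise angle between the projected edges at $c$ is $2\vartheta_c$. These angles add up to $2\pi$ in each quad, so they are its interior angles. This gives (R1)--(R3).

Conversely, given a realization, write each edge vector as $[\lambda(e)]$. Let $\sigma'_c$ be the sign for which $\sigma'_c\lambda(e')$ is reached from $\lambda(e)$ by turning counterclockwise through half the angle at $c$. These signs have product $-1$ around quads and inner vertices. So there is a choice of the $\lambda(e)$, unique up to a global sign, with $\sigma'=\sigma$. The boundary values are positive by (R3) and \eqref{eq:euler}. In each quad $[\lambda_1^\square]+[\lambda_3^\square]=[\lambda_2^\square]+[\lambda_4^\square]$, so the pair $(\lambda_2^\square,\lambda_4^\square)$ is an orthogonal transform of $(\lambda_1^\square,\lambda_3^\square)$. Since the four vectors turn counterclockwise within a half turn, it is the rotation \eqref{eq:prop}, with
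\begin{equation}\label{eq:tan}
\tan\phi_\square=\lr{\lambda^\square_1\lambda^\square_2}/\lr{\lambda^\square_2\lambda^\square_3}>0 .
\end{equation}
All these formulas are smooth.
\end{proof}

\begin{prop}\label{prop:embed}
Let $X$ be a realization of a network $G$ whose boundary is Mandelstam positive. Then $\pr\circ X$ embeds $G$, with its orientation, in the projected polygon. The image of $X$ is admissible, and its null graph is $G$.
\end{prop}
\begin{proof}
Map each quad homeomorphically onto its quadrilateral, linearly on the edges. By (R2) and (R3), the resulting map of the disk is an orientation preserving local homeomorphism in the interior. It maps the boundary onto a simple closed curve. A point off this curve has as many preimages as the winding number of the curve around it, so the map is a homeomorphism onto the polygon.

Let $u\ne v$ be vertices. Cut the segment between their projections into pieces, each of which is an edge, or crosses a single face, possibly the outer one. Lift the cut points to points $p_0=X(u),p_1,\dots,p_r=X(v)$ on the edges in $\Mi$. The vertex set of each face, including the outer one, is admissible, and its null graph is the boundary of the face. By Lemma \ref{lem:planar}, $p_j$ and $p_{j+1}$ are not timelike separated. By the triangle inequality, neither are $X(u)$ and $X(v)$.

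If they are null separated, then $p_0,\dots,p_r$ lie in this order on a null line. Suppose that $p_j$ is a vertex. The point $p_{j+1}$ lies on an edge of a common face. If it were interior to this edge, Observation \ref{obs:basic}(2) would show that $(p_j-p)^2=0$ at both ends $p$ of the edge. Then $p_j$ would be one of the ends, and we would have cut an edge. So $p_{j+1}$ is a vertex, adjacent to $p_j$. Hence $p_0,\dots,p_r$ is a path of $G$ which is monotone in time, and (R1) forces $r=1$. So the null separated pairs are exactly the edges. As $G$ has no triangles, no three vertices lie on a null line.
\end{proof}

\begin{cor}\label{cor:nonempty}
Let $G$ be a BCFW diagram. Then $\Phi_G(\tilde S_G)\subset\Amb_{k,L}$, and the projection $\tilde S_G\to S_G$ is onto.
\end{cor}
\begin{proof}
Every edge of $G$ which is not a boundary edge contains an inserted vertex. So the first claim follows from Proposition \ref{prop:embed}.

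For the second, consider first any network with $k=2$, and any $\phi$. By Proposition \ref{prop:cell} and Lemma \ref{lem:slice}, with $U=\R^4$, the plane $C_G(\phi)$ is spanned by a positive $\lambda$. It is Mandelstam positive by \eqref{eq:bracket}. For $k>2$, add an upper vertex $o$ outside $G$ and join it to $x_1,x_3,\dots,x_{2k-1}$. We get a network bounded by the $4$-cycle $x_{2k},x_1,o,x_{2k-1}$. Extend $\phi$ arbitrarily and realize this network. By Proposition \ref{prop:embed} its nonadjacent vertices are spacelike separated. So the restriction to $G$ is a realization with Mandelstam positive boundary, and by \eqref{eq:tan} its coordinates are $\phi$.
\end{proof}

\section{Injectivity}\label{sec:inj}
Fix a rule $\rho$. In this section we invert $\Phi_G$ and prove the following theorem.
\begin{theorem}\label{thm:inj}
For every $G\in\D_{k,L}(\rho)$, the map $\Phi_G$ is a diffeomorphism from $\tilde S_G$ onto a nonempty open subset of $\Amb_{k,L}$.
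\end{theorem}

\subsection{The local inverse}
\begin{lemma}\label{lem:local}
Let $X$ be a realization of a BCFW diagram, whose boundary need not be Mandelstam positive. Every small perturbation of the boundary null polygon and of the points $X(y_a)$ extends to a unique nearby realization, which depends smoothly on the perturbation.
\end{lemma}
\begin{proof}
Take the inserted vertices in the order of their creation. Each is null separated from three earlier vertices, and these conditions account for all the edges off the boundary. The three directions are pairwise nonparallel by (R1)--(R3), hence independent. By the implicit function theorem, each inserted vertex is locally a unique smooth function of the earlier ones. Conditions (R2) and (R3) persist, since the angle sum at an inner vertex is always a multiple of $2\pi$.
\end{proof}

\subsection{The geometric BCFW step}
Let $P$ be an admissible set whose projected null graph is a state. Let $(a,x,b)$ be a legal corner of an unfinished face $F$. We describe the case that $x$ is upper. The other case is obtained by reversing time.

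The points $a,b$ are spacelike separated. So $\{p:\ a\prec p,\ b\prec p\}$ is a branch of a hyperbola through $x$. Any two of its points are spacelike separated, and its projection is unbounded in both directions. Let $2\vartheta$ be the angle of the corner, and $w$ the unit vector which bisects it and points into $F$. The vector $(w,-\cos\vartheta)$ is orthogonal to $a-x$ and $b-x$. So we can parameterize the branch as $x(s)$, $s\in\R$, with
\[x(0)=x,\qquad x'(0)=(w,-\cos\vartheta).\]
Let $\gamma_s$ be the projection of the broken line $a,x(s),b$. By Lemma \ref{lem:planar}, these paths are disjoint apart from their endpoints. So for $s\neq0$ the open quadrilateral $R_s$ bounded by $\gamma_0$ and $\gamma_s$ is swept out by the paths between them. It occupies the given corner exactly when $s>0$.

\begin{lemma}\label{lem:shoot}
There is $s^*\in(0,\infty)$ such that $x(s)$ is spacelike separated from all of $P\setminus\{a,b\}$ for $0<s<s^*$, but not for $s=s^*$. The point $\hat x=x(s^*)$ is not in $P$, and $P\cup\{\hat x\}$ is admissible. Its null graph is obtained from $N(P)$ by cutting the finished face $R_{s^*}$ from $F$, and joining $\hat x$, inside the rest of $F$, to $r\ge1$ further vertices. Each of them is lower or isolated in $N(P)$.
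\end{lemma}
\begin{proof}
Let $p=x+c\,(v,-1)$, with $|v|=1$ and $c>0$, be a neighbor of $x$ other than $a,b$. The direction $v$ lies outside the corner, so
\[\frac{d}{ds}\Big|_{s=0}(x(s)-p)^2=2c\,(\cos\vartheta-w\cdot v)>0 .\]
Also, $x(s)$ is spacelike separated from $x$ for $s\ne0$, and $x$ is spacelike separated from all points which are not its neighbors. So the condition holds on a maximal interval $(0,s^*)$ with $s^*>0$.

For $s$ in this interval, $P\cup\{x(s)\}$ is admissible, and $x(s)$ is adjacent only to $a$ and $b$. By Lemma \ref{lem:planar}, $\gamma_s$ meets the projection of $N(P)$ only at its endpoints. By continuity it stays in $F$. Since $F$ is bounded, $s^*<\infty$. Moreover, $R_{s^*}$ is contained in $F$ and contains no vertex. If $\hat x$ were in $P$, then $\gamma_{s^*}$ would consist of edges, and $F=R_{s^*}$ would be finished. So $\hat x\notin P$. It is not timelike separated from any point of $P$, and it is null separated from some point other than $a,b$.

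No $p\in P$ satisfies $\hat x\prec p$, since such a point would be timelike separated from $a$ or from $b$. So three points on a null line must be of the form $p\prec p'\prec\hat x$. Suppose that this happens. Then $p'$ is upper. Any neighbor of $p'$ other than $p$ would be timelike separated from $\hat x$, so $p'$ has degree one. The null line contains no other point of $P$, so by Lemma \ref{lem:planar} the projection of the segment $(p',\hat x]$ avoids the projection of $N(P)$. It therefore lies in one face, which is $F$, because $\pr(\hat x)$ is in the closure of $F$. Thus $p'$ is an upper vertex of degree one on $F$, which contradicts legality.

Hence $P\cup\{\hat x\}$ is admissible, and the description of its null graph follows from Lemma \ref{lem:planar}.
\end{proof}

\begin{definition}
Let $(\lambda;y)\in\Amb_{k,L}$. The set $\{x_1,\dots,x_{2k},y_1,\dots,y_L\}$ is admissible, and its null graph is the initial state. Its \emph{run} is the following process. As long as there is an unfinished face, add the point $\hat x$ of Lemma \ref{lem:shoot} at the corner chosen by $\rho$. If $r=1$, the null graph changes by a BCFW step and we continue. If $r\ge2$, we stop and say that the run has a \emph{tie}.
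\end{definition}

\subsection{Injectivity for BCFW cells}
\begin{prop}\label{prop:run}
Let $G\in\D_{k,L}(\rho)$. A point of $\Amb_{k,L}$ lies in $\Phi_G(\tilde S_G)$ if and only if its run has no tie and ends with the null graph $G$. The run of $\Phi_G(\phi,\lambda)$ constructs the realization $X_{\phi,\lambda}$.
\end{prop}
\begin{proof}
If the run ends with $G$, the final set is a realization of $G$, and the point is in the image by Proposition \ref{prop:real}.

Conversely, let $(\phi,\lambda)\in\tilde S_G$ and $X=X_{\phi,\lambda}$. Let $G_t$ be the state after $t$ of the steps which produce $G$. It is the subgraph of $G$ induced on its vertex set. So by Proposition \ref{prop:embed}, the image $P_t$ of this vertex set is admissible, and its projected null graph is the state $G_t$.

Suppose that the run has reached $P_t$, and that $\rho$ chooses the corner $(a,x,b)$. Let $v$ be the next inserted vertex of $G$. The point $X(v)$ lies on the hyperbola of this corner, and the quad $a\,x\,b\,v$ occupies the corner. So $X(v)=x(\hat s)$ with $\hat s>0$. For $0<s<\hat s$, the path $\gamma_s$ divides this quad into two quads. Adding $x(s)$ therefore gives a realization of a larger network with the same boundary. By Proposition \ref{prop:embed}, $x(s)$ is spacelike separated from all the vertices except $a$ and $b$. On the other hand, $X(v)$ is null separated from exactly one point of $P_t\setminus\{a,b\}$. Hence $s^*=\hat s$, there is no tie, and the run reaches $P_{t+1}$.
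\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
By Proposition \ref{prop:run}, the point $\Phi_G(\phi,\lambda)$ determines $X_{\phi,\lambda}$, and this determines $\phi$ through \eqref{eq:tan}. So $\Phi_G$ is injective. It is a local diffeomorphism by Lemma \ref{lem:local} and Proposition \ref{prop:real}. Its image is nonempty by Corollary \ref{cor:nonempty}.
\end{proof}
Together with Corollary \ref{cor:nonempty}, this also shows that different $\phi\in S_G$ give different loopy spaces.

\section{Tiling the amplituhedron}\label{sec:tiling}
We can now state and prove the main results.
\begin{definition}
Finitely many maps $\Phi_i:S_i\to Y$ between manifolds \emph{tile} $Y$ if they have the following properties.
\begin{itemize}[leftmargin=*]
\item \emph{Injectivity}: each $\Phi_i$ is a diffeomorphism onto an open subset of $Y$.
\item \emph{Separation}: the images are pairwise disjoint.
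\item \emph{Surjectivity}: the union of the images is dense in $Y$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:ambient}
For all $k\ge2$ and $L\ge0$, and every rule $\rho$, the maps $\Phi_G:\tilde S_G\to\Amb_{k,L}$, $G\in\D_{k,L}(\rho)$, tile $\Amb_{k,L}$. No tile is empty.
\end{theorem}

Given $\Lambda$, let $\lambda(\phi)$ be a positive basis of $C_G(\phi)\cap U$. It exists by Proposition \ref{prop:cell} and Lemma \ref{lem:slice}. Let $S_G(\Lambda)\subset S_G$ be the open set on which $\lambda(\phi)$ is Mandelstam positive. The amplituhedron map sends $\phi\in S_G(\Lambda)$ to the class of $\Phi_G(\phi,\lambda(\phi))$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $L\ge0$, let $\rho$ be a rule, and let $\Lambda$ be a $2k\times(k+2)$ matrix with positive maximal minors.
\begin{enumerate}[leftmargin=*]
\item The amplituhedron maps $S_G(\Lambda)\to\Ampl_{k,L}(\Lambda)$, $G\in\D_{k,L}(\rho)$, tile $\Ampl_{k,L}(\Lambda)$.
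\item If $\Lambda$ is Mandelstam nonnegative then $S_G(\Lambda)=S_G$ for every $G$. So the whole BCFW cells tile $\Ampl_{k,L}(\Lambda)$, and each tile is diffeomorphic to $\R_{>0}^{2k-3+3L}$.
\end{enumerate}
\end{theorem}
For $L=0$ this recovers the tree level ABJM tilings, cf.\ \cite{OPT,Gal1}. For $L\ge1$ it is the three dimensional counterpart of the theorems of \cite{Tes,Gal2}. Related tiling problems are studied in \cite{KT}.

\subsection{Separation and surjectivity}
\begin{proof}[Proof of Theorem \ref{thm:ambient}]
Injectivity and nonemptiness are Theorem \ref{thm:inj}. A point has only one run, so separation follows from Proposition \ref{prop:run}.

By Lemma \ref{lem:steps}, a run without a tie ends with a BCFW diagram. It remains to show that ties occur on a set of measure zero. If the tie occurs at step $t\le k-2+2L$, the run has produced an admissible tuple of $2k+L+t$ points, with at least $2k+3t+1$ null separated pairs, and with $x_{2k}=0$. By Lemma \ref{lem:indep}, such tuples form finitely many manifolds of dimension at most
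\[3(2k+L+t)-(2k+3t+1)-3=4k-4+3L=\dim\Amb_{k,L}-1 .\]
The point $(\lambda;y)$ is a smooth function of the tuple, up to the sign of $\lambda$. So the points with a tie form a set of measure zero.
\end{proof}

\subsection{Fixed external data}
The space $\Ampl_{k,L}(\Lambda)$ comes from a submanifold of $\Amb_{k,L}$, which in principle could consist of ties. The bound on the heights excludes this.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\Phi_G$ commutes with $\GL_2^+$. If $(\phi,\lambda)\in\tilde S_G$ and $\Span\lambda\subset U$, then $\Span\lambda=C_G(\phi)\cap U$. So the image of $S_G(\Lambda)$ consists of the classes of those points of $\Phi_G(\tilde S_G)$ which satisfy $\Span\lambda\subset U$. Injectivity and separation now follow from Theorem \ref{thm:ambient}.

For surjectivity, let $(\lambda;y)\in\Amb_{k,L}$ with $\Span\lambda\subset U$. By Theorem \ref{thm:ambient} there are a diagram $G$ and a sequence $(\phi^m,\lambda^m)\in\tilde S_G$ with $\Phi_G(\phi^m,\lambda^m)\to(\lambda;y)$. Let $(C^m;q_1^m,\dots,q_L^m)$ be the corresponding loopy spaces. After passing to a subsequence, $C^m\to C\in\OG^\ge_k$. The plane $C$ contains $\Span\lambda$, so it is nondegenerate. By Lemma \ref{lem:slice}, $C\cap U=\Span\lambda$, and the intersection is transverse. Hence $C^m\cap U$ has a basis $\mu^m$ with $\mu^m\to\lambda$, and $\mu^m$ is Mandelstam positive for large $m$. By Proposition \ref{prop:cell}, the forms $q^m_a$ are uniformly bounded. As $\mu^m-\lambda^m\to0$, we get $q_a^m[\mu^m]-q_a^m[\lambda^m]\to0$. Thus $\Phi_G(\phi^m,\mu^m)\to(\lambda;y)$, which proves (1).

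For (2), let $\phi\in S_G$, and suppose that $\lambda=\lambda(\phi)$ is not Mandelstam positive. Then $(x_i-x_j)^2=0$ for some nonconsecutive $i\neq j$. By \eqref{eq:bracket} their cyclic distance is at least three. If $x_i=x_j$ we replace $j$ by $j+1$, so we may assume that $x_i,x_j$ are null separated. By Proposition \ref{prop:real}, $X_{\phi,\lambda}$ is a realization. By Lemma \ref{lem:local} and Proposition \ref{prop:real}, every $\lambda'\in\mathcal K$ near $\lambda$ satisfies $\Span\lambda'\subset C_G(\phi')$ for some $\phi'$. So $\Span\lambda'=C_G(\phi')\cap U$, and $(x_i-x_j)^2\ge0$ at $\lambda'$ by assumption. The function $(x_i-x_j)^2$ therefore has a local minimum on $\mathcal K$ at $\lambda$. This contradicts Lemma \ref{lem:transverse}.
\end{proof}

\subsection{The tiling by triangulations}
\begin{cor}\label{cor:count}
The cells $S_{G(\Delta)}$, where $\Delta$ runs over the triangulations of a $k$-gon with $L$ labeled inner vertices, tile $\Ampl_{k,L}(\Lambda)$ for every Mandelstam nonnegative $\Lambda$. The corresponding ambient cells tile $\Amb_{k,L}$. The number of tiles is
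\[\frac{2^{L+1}\,(2k-3)!\,(2k+3L-4)!}{((k-2)!)^2\,(2k+2L-2)!}.\]
\end{cor}
\begin{proof}
Apply Theorems \ref{thm:ambient} and \ref{thm:main} to an upper rule, and use Proposition \ref{prop:triang}. By Mullin's formula \cite{Mul}, see also \cite[Theorem 2.1]{AS}, the number of rooted triangulations of an $(m+2)$-gon with $L$ unlabeled inner vertices, with multiple edges allowed and no self-loops, is
\[\frac{2^{L+1}(2m+1)!\,(2m+3L)!}{(m!)^2\,L!\,(2m+2L+2)!}.\]
Rooted maps have no nontrivial automorphisms, so we put $m=k-2$ and multiply by $L!$.
\end{proof}
For $L=0$ this is the Catalan number $\frac1{k-1}\binom{2k-4}{k-2}$, and for $L=1$ it is $\binom{2k-2}{k-2}$. For four particles and $L=1,2,3$ the numbers are $1,8,144$.

\begin{rmk}
These tiles have a description which does not mention the recursion. Each triangle of $\Delta$ corresponds to a point which lies on the future light cones of its three vertices, and is spacelike separated from the other lower points. Such a point is a vertex of the additively weighted Voronoi diagram of the points $\pr(x_{2j-1})$ and $\pr(y_a)$, with the times as weights. So the tile records a weighted Delaunay triangulation. At tree level, the relation between BCFW cells, triangulations and intersections of light cones appears in \cite{LS}.
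\end{rmk}

\end{document}
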